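\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Hi}{\mathscr H}
\newcommand{\B}{\mathscr B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[A short proof of the Giordano--Pestov theorem]{A short proof of the
Giordano--Pestov theorem on extremely amenable unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Extreme amenability of a topological group means that each of its compact
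flows contains a fixed point. By a theorem of Giordano and Pestov, the
approximately finite dimensional von Neumann algebras are exactly those whose
unitary group splits into a compact factor and an extremely amenable one. We
give a short proof, with no separability assumption. One inequality for
commuting orthogonal projections replaces concentration of measure on the
groups $SU(n)$, groups of measurable maps, reduction theory and the uniqueness
of the hyperfinite $II_1$ factor. The same inequality yields the L\'evy
property for unitary groups, for the group of measure-preserving
transformations, and for full groups of ergodic amenable equivalence
relations.
\end{abstract}

\maketitle

\section{Introduction}

A {\it flow} of a topological group $G$ is a non-empty compact Hausdorff space
with a jointly continuous action of $G$. The group is {\it amenable} if each
flow carries an invariant regular Borel probability measure, and {\it
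extremely amenable} if each flow contains a fixed point.

Gromov and Milman \cite{GrM} derived extreme amenability of $U(\ell^2)$, with
the strong topology, from concentration of measure on the groups $SU(n)$,
which they obtained from a bound on Ricci curvature. Concentration in product
spaces led Glasner, and independently Furstenberg and Weiss, to the same
property for the group of measurable maps from the interval to the circle
\cite{Gl}.

De la Harpe \cite{dlH} characterized approximately finite dimensional (AFD)
von Neumann algebras $M$ by amenability of the unitary group $U(M)$. Giordano
and Pestov (\cite{GP}, Thm.~3.3) went further: for such $M$, the group $U(M)$
is the direct product of a compact group and an extremely amenable group.
Their proof reduces to separable preduals and then distinguishes three cases.
Finite algebras of type $I$ are handled through groups of measurable maps.
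Properly infinite algebras require a generating chain of matrix subfactors and
the theorem of Gromov and Milman on $SU(n)$. Type $II_1$ requires both
techniques, as well as reduction theory and the uniqueness of the injective
$II_1$ factor.

Parts of this argument have since been reworked. Giordano and Ng \cite{GN}
deduced the countably decomposable properly infinite case from that of
$U(\ell^2)$ by means of a Voiculescu-type uniqueness theorem. For the
hyperfinite $II_1$ factor, Dowerk and Thom \cite{DT} replaced curvature with a
martingale inequality. Pestov and Schneider \cite{PS} treated measurable maps
into an arbitrary amenable group.

The work closest to ours comes from another direction. Glasner, Tsirelson and
Weiss proved that an invariant measure on a flow of a L\'evy group is
supported on fixed points, and observed that extreme amenability follows
(\cite{GTW}, Thm.~1.1 and Rem.~1.4; see also \cite{P}). Groups whose invariant
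measures behave in this way are now called {\it whirly}. Recently H\"oll and
Schneider (\cite{HS}, Thm.~1.4) showed that the unitary group of every $II_1$
factor is whirly. They use abelian subalgebras, whirliness of groups of
measurable maps, and the fact that a group topologically generated by whirly
subgroups is whirly.

In this article we prove the whole theorem of Giordano and Pestov by one short
argument. The plan of studying the support of an invariant measure is due to
\cite{GTW}, and that of doing so one abelian subgroup at a time appears in
\cite{HS}. Our simplification is to work directly with a single unitary
$e^{itp}$. Cutting the projection $p$ into small pieces factors this unitary
into small commuting ones, and an estimate of a few lines in the $L^2$-space
of the flow (Lemma~\ref{key}) shows that it fixes the support. In contrast to
the route through \cite{HS}, we do not represent abelian algebras as function
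algebras, and we need neither the L\'evy property of groups of measurable maps
nor the theorem of \cite{GTW}. No trace is involved, and no distinction is
made between finite and properly infinite algebras.

The proof occupies Sections~\ref{s:lemma} and~\ref{s:unitary}. The splitting
of $U(M)$ for AFD algebras uses only basic facts about von Neumann algebras.
To pass from injective algebras to AFD ones we quote, as does \cite{GP}, the
theorem of Connes and Elliott.

The last two sections are not needed for the main theorem. They show that
Lemma~\ref{key} also recovers the L\'evy property established in \cite{GP} for
unitary groups, for groups of measure-preserving transformations and for full
groups. The bounds obtained there decay polynomially rather than
exponentially, which suffices for this purpose.

\section{Commuting transformations and recurrence}\label{s:lemma}

Let a group $G$ act by measure-preserving transformations on a probability
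space $(X,\mu)$. Let $g_1,\dots,g_n\in G$ be commuting elements of finite
order, and let $c_1,\dots,c_n\geq 0$. For $I\subseteq\{1,\dots,n\}$, write
$K_I$ for the finite group generated by $\{g_i\colon i\in I\}$, and put
$c(I)=\sum_{i\in I}c_i$.

\begin{lemma}\label{key}
Let $r>0$, and let $A,B\subseteq X$ be measurable sets such that
$K_IA\cap B=\emptyset$ whenever $c(I)<r$. Then $g=g_1\cdots g_n$ satisfies
\[\mu(gA\cap B)\leq \frac{4}{r^2}\sum_{i=1}^n c_i^2.\]
\end{lemma}

\begin{proof}
The measurable function
\[h(x)=\min\bigl(\{r\}\cup\{c(I)\colon x\in K_IA\}\bigr)\]
equals $0$ on $A$ and $r$ on $B$. Since $K_{\{i\}}K_I=K_{I\cup\{i\}}$, we have
$\abs{h(kx)-h(x)}\leq c_i$ for $k\in K_{\{i\}}$. Let $P_i$ be the orthogonal
projection in $L^2(X,\mu)$ given by averaging over $K_{\{i\}}$, so that
$\norm{h-P_ih}_2\leq c_i$. The $P_i$ commute. Hence $P=P_1\cdots P_n$ is a
projection with $1-P\leq\sum_i(1-P_i)$, and
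\begin{equation}\label{es}
\norm{h-Ph}_2^2\leq\sum_i\norm{h-P_ih}_2^2\leq\sum_i c_i^2.
\end{equation}
The function $Ph$ is $g$-invariant, while $h-h\circ g^{-1}=r$ on $gA\cap B$.
Therefore
\[r^2\mu(gA\cap B)\leq\norm{h-h\circ g^{-1}}_2^2\leq 4\norm{h-Ph}_2^2.
\qedhere\]
\end{proof}

\begin{remark}
Step \eqref{es} is the familiar Hilbert space proof of the Efron--Stein
inequality \cite{ES,St}, and applying such an inequality to a distance
function is a standard device. Here it is applied to an arbitrary invariant
measure in place of a product measure. In a related spirit, Schneider
\cite{Sch} has applied Azuma's inequality directly to invariant means.
\end{remark}

\section{Unitary groups of von Neumann algebras}\label{s:unitary}

\subsection{A characterization of AFD algebras}
Let $M$ be a von Neumann algebra. We give $U(M)$ the strong, or
$s(M,M_\ast)$, topology. The open sets
\[V(\varphi,r)=\{u\in U(M)\colon \varphi((u-1)^\ast(u-1))<4r\},\]
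where $\varphi$ is a normal state and $r>0$, form a base at the identity. As
$\norm{u-1}\leq2$, for a unitary $u$ and a projection $q$ we have
\begin{equation}\label{small}
u-1=(u-1)q\ \text{ and }\ \varphi(q)<r\quad\Longrightarrow\quad
u\in V(\varphi,r).
\end{equation}

The algebra $M\subseteq\B(\Hi)$ is {\it injective} if it is the range of a
norm one projection on $\B(\Hi)$. This holds for $M$ if and only if it holds
for $M'$ (\cite{T3}, Chap.~XV). The algebra is {\it AFD} if every finite
subset of $M$ can be approximated arbitrarily well, in the
$\sigma$-strong$^\ast$ topology, from a finite dimensional $\ast$-subalgebra.
Equivalently, there is a net $(D_\alpha)$ of finite dimensional
$\ast$-subalgebras containing $1$ such that each $a\in M$ is the
$\sigma$-strong$^\ast$ limit of some net $a_\alpha\in D_\alpha$. The
$D_\alpha$ need not be nested.

The theorem of Connes and Elliott says that injective algebras are AFD. For
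separable preduals, see \cite{C} and \cite{T3}, Chap.~XVI. In general, an
injective algebra is generated by a directed family of countably generated
injective subalgebras (\cite{E}, Thm.~4). These are direct sums of algebras
with separable predual, and the AFD property passes to direct sums and to
closures of directed unions.

\begin{theorem}[Giordano and Pestov]\label{main}
For an arbitrary von Neumann algebra $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is injective.
\item $M$ is AFD.
\item $U(M)$ is the direct product of a compact group and an extremely
amenable group.
\end{enumerate}
\end{theorem}

We will deduce this from Propositions~\ref{measure} and~\ref{support}. The
first supplies an invariant measure, and the second shows that its support
consists of fixed points.

\subsection{Invariant measures}
The following is the easy half of de la Harpe's theorem \cite{dlH}.

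\begin{proposition}\label{measure}
If $M$ is AFD, then $U(M)$ is amenable.
\end{proposition}

\begin{proof}
Every $u\in U(M)$ is a limit of unitaries $u_\alpha\in U(D_\alpha)$. Indeed,
write $u=e^{ia}$ with $a=a^\ast$, choose self-adjoint $a_\alpha\in D_\alpha$
converging to $a$, and put $u_\alpha=e^{ia_\alpha}$. Then $u_\alpha\to u$,
because the functional calculus of a bounded continuous function is strongly
continuous on self-adjoint operators (\cite{T1}, Thm.~II.4.7).

Let $X$ be a flow, let $x_0\in X$, and let $\mu_\alpha$ be the image of the
Haar probability measure of $U(D_\alpha)$ under $v\mapsto vx_0$. For
$f\in C(X)$,
\[\abs{\mu_\alpha(f\circ u)-\mu_\alpha(f)}\leq
\norm{f\circ u-f\circ u_\alpha}_\infty\to0.\]
So any weak$^\ast$ cluster point of $(\mu_\alpha)$ is invariant.
\end{proof}

\subsection{Fixed points}
The central support of a minimal projection cuts out a type $I$ factor. Hence
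every von Neumann algebra has the form
\begin{equation}\label{sum}
M=M_0\oplus\bigoplus_{j\in J}\B(\Hi_j),
\end{equation}
where $M_0$ has no minimal projections. Call a projection $p\in M$ {\it
diffuse} if it is the unit of some weakly closed $\ast$-subalgebra which has
no minimal projections. Every projection $p\in M_0$ is diffuse, being the unit
of $pM_0p$. So is every projection $p\in\B(\Hi_j)$ of infinite rank: since
$p\Hi_j\cong L^2[0,1]\otimes p\Hi_j$, it is the unit of a copy of
$L^\infty[0,1]$.

\begin{lemma}\label{cut}
Let $p$ be diffuse, let $\varphi$ be a normal state, and let $\delta>0$. Then
$p$ is a finite sum of orthogonal projections $p_k$ with
$\varphi(p_k)\leq\delta$.
\end{lemma}

\begin{proof}
Work in a subalgebra as in the definition. There each non-zero projection
splits into arbitrarily many non-zero ones, and so dominates a non-zero
projection $q$ with $\varphi(q)\leq\delta$. A maximal orthogonal family of
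such $q$ therefore sums to $p$. By normality, after removing finitely many
members of the family, the sum of the rest has $\varphi$-value at most
$\delta$. Take this sum as the last piece.
\end{proof}

\begin{proposition}\label{support}
Let $M$ be a von Neumann algebra with no non-zero finite dimensional direct
summand, and let $\mu$ be an invariant probability measure on a flow $X$ of
$U(M)$. Then every point $x\in\supp\mu$ is fixed by $U(M)$.
\end{proposition}

\begin{proof}
First let $g=e^{itp}$, where $p$ is diffuse and $t\in2\pi\Q$. Suppose that
$gx\neq x$. By continuity of the action, there are an open set $A\ni x$ and a
neighbourhood $V=V(\varphi,r)$ with $VA\cap gA=\emptyset$. Given $\delta>0$,
write $p=p_1+\dots+p_n$ as in Lemma~\ref{cut}, and put
\[g_k=e^{itp_k},\qquad c_k=\varphi(p_k).\]
The $g_k$ commute, have finite order, and their product is $g$. If $c(I)<r$,
then $K_I\subseteq V$, by \eqref{small} with $q=\sum_{k\in I}p_k$.
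Lemma~\ref{key}, with $B=gA$, now gives
\[\mu(A)=\mu(gA)\leq\frac4{r^2}\sum_k\varphi(p_k)^2\leq\frac{4\delta}{r^2}.\]
As $\delta$ is arbitrary, $\mu(A)=0$, contradicting $x\in\supp\mu$.

The stabilizer $H$ of $x$ is a closed subgroup, so it contains $e^{itp}$ for
all diffuse $p$ and all real $t$. The same holds if $p\in\B(\Hi_j)$ has finite
rank. Indeed, $\dim\Hi_j=\infty$ by hypothesis, so the unit $z$ of $\B(\Hi_j)$
and the projection $z-p$ are both diffuse, and
$e^{itp}=e^{itz}e^{-it(z-p)}$. An arbitrary projection $p\in M$ is the
strongly convergent sum of its components in \eqref{sum}, whence again
$e^{itp}\in H$. By the spectral theorem, finite products of such unitaries are
norm dense in $U(M)$. Thus $H=U(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1)$\Rightarrow$(2) is the theorem of Connes and Elliott.

(2)$\Rightarrow$(3). Write $M=F\oplus N$, where $F$ is the sum of the finite
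dimensional algebras $\B(\Hi_j)$ in \eqref{sum}. Strong convergence of
unitaries in a direct sum is coordinatewise. Hence $U(M)=U(F)\times U(N)$, and
$U(F)$ is compact. Any flow of $U(N)$ is also a flow of $U(M)$, so it carries
an invariant probability measure by Proposition~\ref{measure}. The support of
this measure is non-empty by compactness, and consists of fixed points by
Proposition~\ref{support}. Thus $U(N)$ is extremely amenable.

(3)$\Rightarrow$(1). This is the usual averaging argument, cf.\ \cite{dlH}.
Let $M\subseteq\B(\Hi)$. The unital completely positive maps
$\Phi\colon\B(\Hi)\to\B(\Hi)$ that fix $M'$ pointwise form a non-empty convex
set, compact in the topology of pointwise weak operator convergence. The group
$U(M)$ acts on it continuously and affinely by $(u\Phi)(T)=u\Phi(T)u^\ast$.
Take a point fixed by the extremely amenable factor and average it over the
compact factor. The result is fixed by $U(M)$, so it is a norm one projection
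onto $M'$. Hence $M'$, and with it $M$, is injective.
\end{proof}

\begin{remark}
Proposition~\ref{support} does not assume that $M$ is AFD. It extends the
whirliness theorem of \cite{HS} from $II_1$ factors to all von Neumann
algebras without finite dimensional summands.
\end{remark}

\section{L\'evy families of unitary groups}

A topological group $G$ is a {\it L\'evy group} \cite{GrM} if it has an upward
directed family of compact subgroups $K_\alpha$, with dense union, whose Haar
probability measures $\mu_\alpha$ have the following property. For each open
neighbourhood $V$ of the identity and all Borel sets
$A_\alpha\subseteq K_\alpha$ with $\liminf\mu_\alpha(A_\alpha)>0$, one has
$\mu_\alpha(VA_\alpha)\to1$.

To verify this, we let a compact group $K$ act on itself by left translations
and average Lemma~\ref{key}, using the identity
\begin{equation}\label{fubini}
\mu(A)\mu(B)=\int_K\mu(gA\cap B)\,d\mu(g)
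\end{equation}
for its Haar measure. For other elementary proofs of the L\'evy property of
classical families, see \cite{GTW}, Appendix~A.

\begin{proposition}\label{unitary}
Let $D\cong\bigoplus_jM_{n_j}(\C)$ be a finite dimensional $\ast$-subalgebra
of $M$ containing $1$, with minimal central projections $z_j$. Let $\mu$ be
the Haar probability measure of $U(D)$, and let $V=V(\varphi,r)$. For every
Borel set $A\subseteq U(D)$,
\[\mu(A)\bigl(1-\mu(VA)\bigr)\leq\frac8{r^2}\max_j\frac{\varphi(z_j)}{n_j}.\]
\end{proposition}

\begin{proof}
Put $B=U(D)\setminus VA$. Let $u\in U(D)$ have finite order, and write
$u=\sum_k\lambda_ke_k$, where the $e_k$ are minimal projections of $D$ with
sum $1$. For $v\in U(D)$, apply Lemma~\ref{key} and \eqref{small} to
\[g_k=1+(\lambda_k-1)ve_kv^\ast,\qquad c_k=\varphi(ve_kv^\ast).\]
This gives $\mu(vuv^\ast A\cap B)\leq4r^{-2}\sum_kc_k^2$.

Now let $v$ be Haar distributed. For each of the $n_j$ indices $k$ with
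$e_k\leq z_j$, the variable $c_k$ is distributed as
$\sum_l\rho_l\abs{\xi_l}^2$. Here $\xi$ is uniform on the unit sphere of
$\C^{n_j}$, and the $\rho_l\geq0$ are the eigenvalues of the density matrix of
$\varphi$ on $Dz_j$, with sum $\varphi(z_j)$. The mean of $\abs{\xi_l}^4$ is
$2/(n_j(n_j+1))$, so by convexity the mean of $c_k^2$ is at most
$2\varphi(z_j)^2/n_j^2$. Consequently,
\[\int\mu(vuv^\ast A\cap B)\,d\mu(v)\leq
\frac8{r^2}\sum_j\frac{\varphi(z_j)^2}{n_j}\leq
\frac8{r^2}\max_j\frac{\varphi(z_j)}{n_j}.\]
The left side is continuous in $u$, so the bound holds for all $u\in U(D)$.
Integrate over $u$ and use \eqref{fubini}.
\end{proof}

For a subfactor $D\cong M_n(\C)$ the bound is $8/(r^2n)$, which gives the
L\'evy property in \cite{GP}, Prop.~3.5. In fact any generating family will
do.

\begin{corollary}
Let $M$ have no non-zero finite dimensional direct summand, and let it be
generated by an upward directed family $(D_\alpha)$ of finite dimensional
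$\ast$-subalgebras containing $1$. Then $U(M)$ is a L\'evy group with respect
to the subgroups $U(D_\alpha)$.
\end{corollary}

\begin{proof}
The union of these subgroups is dense, by the proof of
Proposition~\ref{measure}. Suppose that for some $\varphi$ the maximum in
Proposition~\ref{unitary} does not tend to zero. Then there are $\delta>0$ and
$n$ such that, for a cofinal set of $\alpha$, some central projection
$z_\alpha$ of $D_\alpha$ satisfies $\varphi(z_\alpha)\geq\delta$ and
$D_\alpha z_\alpha\cong M_n(\C)$. Let $\pi_\alpha\colon D_\alpha\to M_n(\C)$
be the corresponding homomorphisms.

Along an ultrafilter containing the tails of this cofinal set, $z_\alpha$
converges $\sigma$-weakly to some $a\in M$, and $\pi_\alpha$ converges
pointwise to a homomorphism $\pi\colon\bigcup D_\alpha\to M_n(\C)$. Since
$\abs{\varphi(z_\alpha y)}\leq\norm{\pi_\alpha(y)}$ for $y\in D_\alpha$, the
normal functional $y\mapsto\varphi(ay)$ vanishes on the $\sigma$-weak closure
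of $\ker\pi$. This closure is an ideal of finite codimension in $M$, so it
equals $M$ by hypothesis. But $\varphi(a)\geq\delta$, a contradiction.
\end{proof}

\section{Groups of transformations of a measure space}

\subsection{Permutations of blocks}
Let $(S,\nu)$ be a standard non-atomic probability space. The sets
\[W_r=\{\sigma\colon\nu\{s\colon\sigma s\neq s\}<r\},\qquad r>0,\]
form a base at the identity for the {\it uniform topology} on the group of its
invertible non-singular transformations.

Suppose that a measurable subset of $S$ is identified with
$\{1,\dots,m\}\times Y$, and that each block $\{k\}\times Y$ has measure at
most $\delta$. Let the symmetric group $\mathfrak S_m$ permute the first
coordinate and fix the rest of $S$. If these transformations are non-singular,
we call the group they form a {\it block group of mesh at most $\delta$}. The
blocks may have different measures. The next estimate takes the place of
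Maurey's inequality \cite{Ma} and of its weighted version in \cite{GP}.

\begin{proposition}\label{blocks}
Let $K$ be a block group of mesh at most $\delta$, with normalized counting
measure $\mu$. For every $A\subseteq K$,
\[\mu(A)\bigl(1-\mu(W_{2r}A)\bigr)\leq16\delta/r^2.\]
\end{proposition}

\begin{proof}
Put $V=W_r\cap K$. If $\sigma\in K$ and $\sigma^2=1$, then $\sigma$ is a
product of disjoint transpositions. Their supports have measures
$c_i\leq2\delta$ with $\sum c_i\leq1$. By Lemma~\ref{key},
\[\mu(\sigma C\setminus VC)\leq8\delta/r^2\qquad\text{for all }C\subseteq K.\]
Every permutation has the form $g=\sigma\tau$ with $\sigma^2=\tau^2=1$,
because a cycle is a product of two reflections. As
\[gA\setminus V^2A\subseteq\sigma(\tau A\setminus VA)\cup
(\sigma VA\setminus V^2A),\]
we get $\mu(gA\setminus V^2A)\leq16\delta/r^2$ for all $g\in K$. It remains to
use \eqref{fubini} and $V^2\subseteq W_{2r}$.
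\end{proof}

\subsection{Automorphism groups and full groups}
We can now recover Thm.~4.2 and Prop.~5.3 of \cite{GP}.

\begin{theorem}[Giordano and Pestov]\label{ergodic}
The following are L\'evy groups, and hence \cite{GrM} extremely amenable.
\begin{enumerate}
\item The group of measure-preserving automorphisms of a standard non-atomic
finite or $\sigma$-finite measure space, with the weak topology.
\item The full group of an ergodic amenable discrete measured equivalence
relation on $(S,\nu)$, with the uniform topology.
\end{enumerate}
\end{theorem}

\begin{proof}
The weak topology is coarser than the uniform topology of any equivalent
probability measure. By Proposition~\ref{blocks}, it is thus enough in each
case to find an increasing sequence of block subgroups $K_n$ with dense union
and mesh tending to zero.

(1) For $[0,1]$, let $K_n$ permute the dyadic intervals of length $2^{-n}$ by
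translations. The union of these groups is weakly dense, by the Weak
Approximation Theorem \cite{Hal}. For $\R$, use the dyadic intervals of length
$2^{-n}$ in $[-n,n]$. Density follows from the previous case, since the
restriction of an automorphism $\sigma$ to $[-n,n]\cap\sigma^{-1}[-n,n]$
extends to an automorphism of $[-n,n]$, and these extensions converge to
$\sigma$.

(2) Such a relation is isomorphic to the relation of eventual equality on
$\{0,1\}^{\N}$, with a non-atomic quasi-invariant probability measure
\cite{CFW,DJK}. Let $K_n$ be the symmetric group of $\{0,1\}^n$, acting on the
first $n$ coordinates. The mesh tends to zero because there are no atoms.

Let $\sigma$ belong to the full group. For large $n$, outside a set of small
measure, $\sigma$ changes only the first $n$ coordinates. There it defines a
partial injection of each finite set $\{0,1\}^n\times\{y\}$. Complete these to
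permutations by matching the remaining points in lexicographic order. We
obtain a transformation $(x,y)\mapsto(f(y)x,y)$ uniformly close to $\sigma$,
where $f$ is a measurable function with values in the symmetric group of
$\{0,1\}^n$. Outside a set of small measure, $f$ agrees with a function of
finitely many coordinates of $y$. The transformation defined by that function
lies in some $K_m$ and is uniformly close to $\sigma$.
\end{proof}

\begin{remark}
In \cite{GP}, the L\'evy property of the group of all non-singular
transformations, with the weak topology, is deduced from
Theorem~\ref{ergodic}(2) and the weak density of full groups of type $III_1$.
We have not reproved that density statement, or the application to isometries
of $L^p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{C} A. Connes, {\it Classification of injective factors}, Ann. of
Math. {\bf 104} (1976), 73--115.

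\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, {\it An amenable equivalence
relation is generated by a single transformation}, Ergodic Theory Dynam.
Systems {\bf 1} (1981), 431--450.

\bibitem{DJK} R. Dougherty, S. Jackson and A. S. Kechris, {\it The structure
of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. {\bf 341}
(1994), 193--225.

\bibitem{DT} P. A. Dowerk and A. Thom, {\it A new proof of extreme amenability
of the unitary group of the hyperfinite $II_1$ factor}, arXiv:1507.00243.

\bibitem{ES} B. Efron and C. Stein, {\it The jackknife estimate of variance},
Ann. Statist. {\bf 9} (1981), 586--596.

\bibitem{E} G. A. Elliott, {\it On approximately finite-dimensional von
Neumann algebras, II}, Canad. Math. Bull. {\bf 21} (1978), 415--418.

\bibitem{GN} T. Giordano and P. W. Ng, {\it Some consequences of von Neumann
algebra uniqueness}, arXiv:1208.0120.

\bibitem{GP} T. Giordano and V. Pestov, {\it Some extremely amenable groups
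related to operator algebras and ergodic theory}, J. Inst. Math. Jussieu
{\bf 6} (2007), 279--315; arXiv:math/0405288.

\bibitem{Gl} E. Glasner, {\it On minimal actions of Polish groups}, Topology
Appl. {\bf 85} (1998), 119--125.

\bibitem{GTW} E. Glasner, B. Tsirelson and B. Weiss, {\it The automorphism
group of the Gaussian measure cannot act pointwise}, Israel J. Math. {\bf 148}
(2005), 305--329.

\bibitem{GrM} M. Gromov and V. D. Milman, {\it A topological application of
the isoperimetric inequality}, Amer. J. Math. {\bf 105} (1983), 843--854.

\bibitem{Hal} P. R. Halmos, {\it Lectures on Ergodic Theory}, Mathematical
Society of Japan, Tokyo, 1956.

\bibitem{dlH} P. de la Harpe, {\it Moyennabilit\'e du groupe unitaire et
propri\'et\'e $P$ de Schwartz des alg\`ebres de von Neumann}, Lecture Notes in
Math. {\bf 725}, Springer, 1979, 220--227.

\bibitem{HS} Y. H\"oll and F. M. Schneider, {\it Whirliness beyond
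amenability}, preprint, 2026, arXiv:2608.11662.

\bibitem{Ma} B. Maurey, {\it Construction de suites sym\'etriques}, C. R.
Acad. Sci. Paris S\'er. A--B {\bf 288} (1979), A679--A681.

\bibitem{P} V. Pestov, {\it Concentration of measure and whirly actions of
Polish groups}, Adv. Stud. Pure Math. {\bf 57}, Math. Soc. Japan, 2010,
383--403.

\bibitem{PS} V. G. Pestov and F. M. Schneider, {\it On amenability and groups
of measurable maps}, J. Funct. Anal. {\bf 273} (2017), 3859--3874.

\bibitem{Sch} F. M. Schneider, {\it Concentration of invariant means and
dynamics of chain stabilizers in continuous geometries}, arXiv:2204.09427.

\bibitem{St} J. M. Steele, {\it An Efron--Stein inequality for nonsymmetric
statistics}, Ann. Statist. {\bf 14} (1986), 753--758.

\bibitem{T1} M. Takesaki, {\it Theory of Operator Algebras I}, Springer, 1979.

\bibitem{T3} M. Takesaki, {\it Theory of Operator Algebras III}, Springer,
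2003.

\end{thebibliography}

\end{document}
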